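\documentclass[10pt,a4paper]{amsart}
\usepackage[a4paper,marginratio=1:1]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\Heis}{\mathcal{H}}
\DeclareMathOperator{\PU}{PU}

\title[CR invariance of the energy of Legendrian knots]{A short proof of the CR invariance\\ of the energy of Legendrian knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Matsumoto and O'Hara that the regularized $r^{-2}$-energy of Legendrian knots in the Heisenberg group is invariant under $\PU(2,1)$. The counterterm in the regularization is replaced by a ratio of three Kor\'anyi distances, which transforms exactly as the truncated integral does. The invariance then holds before the limit is taken, and the only local input is an elementary inequality between chords and arcs. Knots through infinity are covered by the same argument. We also recover the characterization of $\mathbb{R}$-circles as the minimizers and the cosine formula.
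\end{abstract}

\maketitle

\section*{Introduction}

The energy of a knot in Euclidean 3-space, due to O'Hara \cite{OHara-91}, is a finite part of the divergent integral of $\abs{p-q}^{-2}$ over pairs of points of the knot. Its M\"obius invariance was discovered by Freedman, He, and Wang \cite{FHW}. Other proofs come from the cosine formula of Doyle and Schramm, reported in \cite{KS}, and from the analytic continuation of Brylinski's beta function \cite{Brylinski,OS}.

Matsumoto and O'Hara \cite{MO} recently carried this theory over to Legendrian knots in the Heisenberg group $\Heis$ with its Kor\'anyi distance $d$. Their main theorem says that the resulting energy is invariant under $\PU(2,1)$, the CR automorphism group of $\Heis\cup\{\infty\}$. The difficulty is that the regularization, which removes a ball of radius $\varepsilon$ and subtracts $2/\varepsilon$, is not invariant. They deal with it by showing that the signed chord length is a smooth local parameter, computing its Taylor expansion, and comparing to second order the cutoffs on a knot and on its inversion. Their cosine formula gives another proof, based on the same expansions and on the geometry of $\mathbb{R}$-circles.

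In this note we make the comparison of cutoffs unnecessary. We remove from the knot a short arc around $p$ with endpoints $a$ and $b$, and subtract
\[
\frac{d(a,b)}{d(a,p)\,d(p,b)}
\]
instead of $2/\varepsilon$. The limit is the same. Under an element of $\PU(2,1)$, however, the conformal factors at $a$ and $b$ cancel from this ratio, and the factor left at $p$ is the one acquired by the truncated integral. This proves the theorem for all transformations and all knots at once. To justify the new counterterm, we need only know that a chord and its arc agree up to a cubic error. This holds because the squared ratio of their lengths is the modulus of an average of unit complex numbers.

The counterterm has a Euclidean precedent. It is the chord in the ``wasted length'' argument of Doyle and Schramm \cite{KS}, as formulated by O'Hara \cite[\S3]{OHara-19}: the potential at $p$ is the limit of arc length minus chord length on the knot inverted at $p$. In \cite{OHara-19} that formula leads to positivity and to the cosine formula. The transformation law of the potential is then obtained from the cosine formula, or by computing with regularized integrals. Our contribution is to read the invariance directly from the wasted length, written without any inversion, and to establish this expression in $\Heis$ with no Taylor expansion of the curve.

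The note is arranged as follows. In \S\ref{sec:Heisenberg} we fix our conventions and prove the chord--arc inequality. In \S\ref{sec:beta} we recall the definition of the energy and express it through the potential. The invariance is proved in \S\ref{sec:invariance}. The last two sections, on which that proof does not depend, recover the theorems of \cite{MO} on minimizers and on the cosine formula. No result of \cite{MO} is assumed.

\section{The Heisenberg group}
\label{sec:Heisenberg}

We use the normalizations of \cite{MO}; for the standard facts recalled here, see Goldman \cite{Goldman} and Kor\'anyi--Reimann \cite{KR}. The Heisenberg group is $\Heis=\mathbb{C}\times\mathbb{R}$ with the product
\[
(z,u)\cdot(z',u')=\Bigl(z+z',\,u+u'-\tfrac12\Im(z\conj{z'})\Bigr).
\]
A smooth path $\gamma=(z,u)$ is \emph{Legendrian} if $\dot u=-\frac12\Im(z\conj{\dot z})$. Lengths and angles of Legendrian paths are those of their \emph{vertical projections} $z$ in $\mathbb{C}$. The \emph{Kor\'anyi distance} between $p=(z,u)$ and $q=(z',u')$ is
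\[
d(p,q)=\abs{\rho(p,q)}^{1/2},\qquad
\rho(p,q)=\abs{z}^2+\abs{z'}^2-2z\conj{z'}-4i(u'-u).
\]

\begin{lem}
\label{lem:chord}
Let $\gamma=(z,u)$ be a Legendrian path parametrized by arc length, let $h=t-s>0$, and suppose that $\abs{\ddot z}\leq k$ on $[s,t]$. Then
\[
h^2\Bigl(1-\tfrac12k^2h^2\Bigr)\leq d(\gamma(s),\gamma(t))^2\leq h^2.
\]
Equality holds on the right if and only if $\dot z$ is constant on $[s,t]$.
\end{lem}

\begin{proof}
The Legendrian condition gives $\partial_t\rho(\gamma(s),\gamma(t))=2(z(t)-z(s))\conj{\dot z(t)}$, and so
\begin{equation}
\label{eq:average}
\rho(\gamma(s),\gamma(t))=2\int_s^t\!\int_s^\tau\dot z(\sigma)\conj{\dot z(\tau)}\,d\sigma\,d\tau.
\end{equation}
The triangle of integration has area $h^2/2$. The integrand has modulus $1$, and its real part is $1-\frac12\abs{\dot z(\sigma)-\dot z(\tau)}^2\geq1-\frac12k^2h^2$. Both inequalities follow. Equality on the right means that the integrand is constant, and hence equal to its value $1$ on the diagonal.
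\end{proof}

The group $\PU(2,1)$ acts smoothly and transitively on $\Heis\cup\{\infty\}\cong S^3$, taking Legendrian paths to Legendrian paths. Its elements are called \emph{M\"obius transformations}. Those fixing $\infty$ are the \emph{similarities}, that is, the compositions of left translations, rotations $(z,u)\mapsto(e^{i\phi}z,u)$, and dilations $(z,u)\mapsto(cz,c^2u)$. Each similarity multiplies $d$ by a constant. Every other element has the form $S_1\circ\iota\circ S_2$, where $S_1$, $S_2$ are similarities and $\iota$ is the \emph{inversion}
\[
\iota(p)=\biggl(\frac{z}{\conj{A(p)}},\,-\frac{u}{\abs{A(p)}^2}\biggr),\qquad
A(p)=\rho(0,p)=\abs{z}^2-4iu.
\]
From $A(\iota(p))=1/A(p)$ and $\rho(p,q)=\conj{A(p)}+A(q)-2z\conj{z'}$ we get
$\rho(\iota(p),\iota(q))=\rho(p,q)/(\conj{A(p)}A(q))$.
Thus every M\"obius transformation $T$ satisfies
\begin{equation}
\label{eq:distance}
d(Tp,Tq)=\sqrt{\lambda(p)\lambda(q)}\;d(p,q)
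\end{equation}
for a positive continuous function $\lambda$ on $\Heis\setminus\{T^{-1}(\infty)\}$. For the inversion, $\lambda(p)=d(0,p)^{-2}$.

Letting $q\to p$ along a Legendrian path and using Lemma \ref{lem:chord}, we see that $T$ multiplies the arc-length element by $\lambda$. In particular, it preserves angles between Legendrian paths. We denote the arc-length element at $q$ by $dq$, and images under $T$ by a tilde. Then
\begin{equation}
\label{eq:element}
d\tilde p=\lambda(p)\,dp,\qquad
\frac{d\tilde q}{d(\tilde p,\tilde q)^2}=\frac{1}{\lambda(p)}\cdot\frac{dq}{d(p,q)^2}.
\end{equation}

\section{The beta function and the potential}
\label{sec:beta}

By a \emph{Legendrian knot} we mean a smoothly embedded Legendrian circle $K$ in $\Heis\cup\{\infty\}$. It is \emph{finite} if $\infty\notin K$, and \emph{infinite} otherwise. Its \emph{potential} at $p\in K\cap\Heis$ is
\[
V(K;p)=\lim_{\varepsilon\to+0}\biggl(\int_{q\in K,\ d(p,q)\geq\varepsilon}\frac{dq}{d(p,q)^2}-\frac2\varepsilon\biggr).
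\]
The integral here converges even if $K$ is infinite, as we see from \eqref{eq:element} by moving $K$ to a finite knot.

Following \cite{MO}, the \emph{energy} of a finite knot is $E(K)=B_K(-2)$, where $B_K$ is the analytic continuation of the \emph{beta function}
\[
B_K(\zeta)=\iint_{K\times K}d(p,q)^\zeta\,dp\,dq,\qquad\Re\zeta>-1.
\]
The energy of an infinite knot is defined as $\int_KV(K;p)\,dp$. The next lemma puts the two definitions on the same footing, by the usual subtraction of the arc-length kernel (compare \cite{FHW,Brylinski}).

Let $L$ be the length of $K$, and let $I=(-L/2,L/2)$. If $K$ is infinite, then both of its ends have infinite length by Lemma \ref{lem:chord}, so that $I=\mathbb{R}$ and $1/L=0$. Given $p$, let $\gamma\colon I\to\Heis$ be an arc-length parametrization of $K$ minus one point, with $\gamma(0)=p$. Put $r(s)=d(p,\gamma(s))$.

\begin{lem}
\label{lem:potential}
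The potential exists, and
\begin{gather}
\label{eq:subtracted}
V(K;p)=\int_I\biggl(\frac1{r(s)^2}-\frac1{s^2}\biggr)ds-\frac4L,\\
\label{eq:truncated}
\int_{I\setminus(-\alpha,\beta)}\frac{ds}{r(s)^2}=V(K;p)+\frac1\alpha+\frac1\beta+O(\alpha+\beta)
\qquad\text{as $\alpha,\beta\to+0$}.
\end{gather}
If $K$ is finite, then $V(K;\cdot)$ is bounded and $E(K)=\int_KV(K;p)\,dp$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:chord}, $r(s)=\abs{s}(1+O(s^2))$, so $r(s)^{-2}-s^{-2}$ is bounded near $0$. Since
\[
\int_{I\setminus(-\alpha,\beta)}\frac{ds}{s^2}=\frac1\alpha+\frac1\beta-\frac4L,
\]
we obtain \eqref{eq:truncated} with the right-hand side of \eqref{eq:subtracted} in place of $V(K;p)$. As $K$ is embedded, $r$ is bounded away from zero outside any neighborhood of $0$. Hence, for small $\varepsilon$, the set $\{r<\varepsilon\}$ contains $(-\varepsilon,\varepsilon)$ and is contained in some $(-\varepsilon',\varepsilon')$ with $\varepsilon'=\varepsilon+O(\varepsilon^3)$. Since $2/\varepsilon-2/\varepsilon'=O(\varepsilon)$, both formulas follow.

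Now let $K$ be finite. For $\Re\zeta>-1$,
\[
B_K(\zeta)=\int_K\int_I\bigl(r(s)^\zeta-\abs{s}^\zeta\bigr)\,ds\,dp+\frac{2L\,(L/2)^{\zeta+1}}{\zeta+1}.
\]
By compactness, the estimates on $r$ above are uniform in $p$. The integrand is therefore $O(\abs{s}^{\Re\zeta+2})$, uniformly in $p$ and locally uniformly in $\zeta$, and the double integral is holomorphic for $\Re\zeta>-3$. At $\zeta=-2$ the integrand is bounded and the last term equals $-4$, so \eqref{eq:subtracted} gives the remaining assertions.
\end{proof}

\section{The M\"obius invariance of the energy}
\label{sec:invariance}

We now prove the main theorem, in the form that includes infinite knots.

\begin{thm}[{Matsumoto--O'Hara \cite[Theorems 3.1 and 4.1]{MO}}]
\label{thm:main}
Every Legendrian knot $K$ in $\Heis\cup\{\infty\}$ has finite energy, and $E(T(K))=E(K)$ for all $T\in\PU(2,1)$.
\end{thm}

For distinct points $a$, $p$, $b$ of $K\cap\Heis$, let $K_{a,b}$ be the arc of $K$ between $a$ and $b$ that does not contain $p$, and set
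\[
W_K(a,p,b)=\int_{K_{a,b}}\frac{dq}{d(p,q)^2}-\frac{d(a,b)}{d(a,p)\,d(p,b)}.
\]
This is the Heisenberg version of the wasted length: if $p$ is the origin, the two terms are the length and the chord of the arc $\iota(K_{a,b})$.

\begin{prop}
\label{prop:wasted}
If $a$ and $b$ tend to $p$ from opposite sides, and $d(a,p)/d(p,b)$ stays between two positive constants, then $W_K(a,p,b)\to V(K;p)$.
\end{prop}

\begin{proof}
Write $a=\gamma(-\alpha)$, $b=\gamma(\beta)$, and $\delta=\alpha+\beta$. By Lemma \ref{lem:chord} and the assumption, $\alpha$ and $\beta$ are both comparable to $\delta$. Applying that lemma to each of the three chords, we get
\[
\frac{d(a,b)}{d(a,p)\,d(p,b)}
=\frac{\alpha+\beta}{\alpha\beta}\bigl(1+O(\delta^2)\bigr)
=\frac1\alpha+\frac1\beta+O(\delta).
\]
Subtract this from \eqref{eq:truncated}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $p\in K\setminus\{\infty,T^{-1}(\infty)\}$, and let $a,b\to p$ as in Proposition \ref{prop:wasted}. By \eqref{eq:element} and \eqref{eq:distance}, each of the two terms of $W$ is divided by $\lambda(p)$ when we apply $T$. That is,
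\[
W_{\tilde K}(\tilde a,\tilde p,\tilde b)=\frac{W_K(a,p,b)}{\lambda(p)}.
\]
The ratio $d(a,p)/d(p,b)$ is multiplied by $\sqrt{\lambda(a)/\lambda(b)}$, which tends to $1$, so the proposition applies to both sides. Thus $V(\tilde K;\tilde p)=V(K;p)/\lambda(p)$, or
\[
V(\tilde K;\tilde p)\,d\tilde p=V(K;p)\,dp.
\]
Every knot is the image of a finite one, so these densities are integrable by Lemma \ref{lem:potential}. Integrating them gives $E(\tilde K)=E(K)$.
\end{proof}

\begin{rem}
The proof never differentiates the conformal factor or the chord length. Apart from \eqref{eq:distance}, the only local information it uses is that a chord of an arc of length $h$ has length between $h-O(h^3)$ and $h$. It therefore applies equally to smooth knots in Euclidean space.
\end{rem}

\section{$\mathbb{R}$-circles as the minimizers}
\label{sec:minimizers}

The \emph{$\mathbb{R}$-circles} are the boundaries at infinity of the complete, totally real, totally geodesic surfaces in the complex hyperbolic plane. They form a M\"obius invariant family of Legendrian knots. An infinite Legendrian knot belongs to this family exactly when its vertical projection is an affine line \cite[Corollary 4.4.4]{Goldman}.

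\begin{thm}[{\cite[Theorem 4.3]{MO}}]
Every Legendrian knot satisfies $E(K)\geq0$, with equality if and only if $K$ is an $\mathbb{R}$-circle.
\end{thm}

\begin{proof}
As in \cite{FHW,MO}, we use the invariance to assume that $K$ is infinite. If $\gamma=(z,u)$ is an arc-length parametrization, then \eqref{eq:subtracted} gives
\[
E(K)=\iint_{\mathbb{R}^2}\biggl(\frac1{d(\gamma(s),\gamma(t))^2}-\frac1{(s-t)^2}\biggr)ds\,dt.
\]
The integrand is continuous off the diagonal. By Lemma \ref{lem:chord} it is non-negative, and it vanishes identically if and only if $\dot z$ is constant.
\end{proof}

\section{The cosine formula}
\label{sec:cosine}

Orient $K$. For distinct $p$, $q\in K$, there is a unique $\mathbb{R}$-circle $\Gamma_K(p,q)$ through $q$ that is tangent to $K$ at $p$ \cite[Theorem 4.4.12]{Goldman}. We orient it to agree with $K$ at $p$. Let $\theta_K(p,q)\in[0,\pi]$ be the angle at $q$ between $\Gamma_K(p,q)$ and $\Gamma_K(q,p)$, or equivalently between $\Gamma_K(p,q)$ and $K$.

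The proof below is the argument of Doyle and Schramm as adapted in \cite{MO}. We include it to show that \eqref{eq:average} and \eqref{eq:truncated} supply all the estimates it needs.

\begin{thm}[{\cite[Theorem 5.2]{MO}}]
For every Legendrian knot $K$,
\[
E(K)=\iint_{K\times K}\frac{1-\cos\theta_K(p,q)}{d(p,q)^2}\,dp\,dq.
\]
\end{thm}

\begin{proof}
Fix $p\in K\cap\Heis$. After a left translation and a rotation, the parametrization $\gamma=(z,u)$ of \S\ref{sec:beta} satisfies $\gamma(0)=p=0$ and $\dot z(0)=1$. Then $\dot z(s)=1+i\kappa s+O(s^2)$ for some real $\kappa$. Integrating this and using \eqref{eq:average}, we have
\[
z(s)=s+\tfrac12i\kappa s^2+O(s^3),\qquad
A(\gamma(s))=s^2-\tfrac13i\kappa s^3+O(s^4).
\]
Hence the vertical projection $w=z/\conj{A(\gamma)}$ of $\iota\circ\gamma$ satisfies
\begin{equation}
\label{eq:w}
w(s)=\frac1s+\frac{i\kappa}{6}+O(s).
\end{equation}

The same computation applies to each $\Gamma_K(p,q)$, with its own value of $\kappa$. Its inversion is an infinite $\mathbb{R}$-circle and so projects to a line. By \eqref{eq:w}, this line is parallel to the real axis and is traversed in the negative direction. Thus $\theta_K(p,q)$ is the angle between $-1\in\mathbb{C}$ and the tangent of the projection of $\iota(K)$ at the point corresponding to $q$.

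Let $a=\gamma(-\varepsilon)$ and $b=\gamma(\varepsilon)$. The projection of $\iota(K_{a,b})$ runs from $w(\varepsilon)$ to $w(-\varepsilon)$ and has length element $dq/d(p,q)^2$. Therefore
\[
\int_{K_{a,b}}\frac{\cos\theta_K(p,q)}{d(p,q)^2}\,dq
=\Re w(\varepsilon)-\Re w(-\varepsilon)=\frac2\varepsilon+O(\varepsilon).
\]
Subtracting this from \eqref{eq:truncated} and letting $\varepsilon\to+0$, we obtain by monotone convergence
\[
V(K;p)=\int_K\frac{1-\cos\theta_K(p,q)}{d(p,q)^2}\,dq.
\]
Integration over $p$ finishes the proof.
\end{proof}

\end{document}
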